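# A SHORT PROOF OF THE FOLIATED BOGOMOLOV THEOREM

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, using only classical results, of Touzet's classification of regular codimension one foliations with numerically trivial canonical bundle on compact Kähler manifolds.

## 1) Introduction

### 1.1 BOGOMOLOV'S THEOREM

Manifolds are connected and Chern classes are real. A Calabi–Yau manifold is a simply connected compact Kähler manifold, possibly a point, with trivial canonical bundle. The model for what follows is the decomposition theorem.

**Theorem 1.1** ([Bo], [Be]) *A compact Kähler manifold with $c_1=0$ has a finite étale cover $T\times V$, where $T$ is a complex torus and $V$ is Calabi–Yau.*

### 1.2 FOLIATED ANALOGUE, EXAMPLES AND STATEMENT

Let $M$ be a compact Kähler manifold of dimension $n$, and let $\mathcal F\subset TM$ be an integrable holomorphic subbundle of rank $n-1$. Put $N=TM/\mathcal F$ and $K_{\mathcal F}=\det\mathcal F^*$, so that
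$$K_M=N^*\otimes K_{\mathcal F}.\tag{1.1}$$
One has $c_1(K_{\mathcal F})=0$ in each of the following situations.

i) On a finite étale cover $T\times V$ as above, $\mathcal F$ is the pull-back of a linear foliation on $T$.

ii) $M$ is a $\mathbb P^1$-bundle over a compact Kähler manifold with $c_1=0$, and $\mathcal F$ is everywhere transverse to the fibres.

iii) The leaves of $\mathcal F$ have $c_1=0$ and are the fibres of a holomorphic map onto a compact curve. Multiple fibres are allowed.

**Theorem 1.2** (Touzet [T]₁) *If $c_1(K_{\mathcal F})=0$, then $\mathcal F$ is of type i), ii) or iii).*

For $n=1$ we are in case iii), so we assume $n\ge2$ and fix a Kähler form $\omega$. We shall prove that i), ii) or iii) holds according as $c_1(M)\cdot[\omega]^{n-1}$ is zero, positive or negative.

**Remark 1.1** As observed in [T]₁, if $c_1(M)=0$ then i) holds. Indeed, $N$ is then unitary flat by (1.1). On the cover $T\times V$, the $N$-valued $1$-form defining $\mathcal F$ restricts to zero on each $\{t\}\times V$, because $V$ is simply connected. It therefore equals $\sum s_k\,dz_k$, where the $z_k$ are linear coordinates on $T$ and the $s_k$ are holomorphic sections of $N$. Each $|s_k|$ is constant by the maximum principle. Hence one of the $s_k$ vanishes nowhere, and the others are constant multiples of it.

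### 1.3 STRUCTURE OF THE ARTICLE

The proof in [T]₁ constructs a foliation by curves which is either tangent or transverse to $\mathcal F$. The tangent case is treated with Brunella's pseudo-effectivity theorem [Br]₂ and Kellum's theory of quasi-isometric foliations. It can now be avoided, because Druel, Pereira, Pym and Touzet have shown that a transverse foliation always exists ([D,P,P,T], §§3.3–3.4). The shortest route we know in the literature starts from that splitting. It still needs the uniformization theorem of [B,P,T], which rests on Brunella's work on the variation of the leafwise Poincaré metric ([Br]₁, [Br]₂). It then needs the theorems of Yau, Cheeger–Gromoll and Auslander.

Of these results we keep only Yau's theorem. We separate the cases at the outset by the sign of $c_1(M)\cdot[\omega]^{n-1}$, and never have to prove that a line bundle is pseudo-effective.

When the sign is positive, hard Lefschetz gives a transverse foliation together with a formula for the curvature of its leaves (Section 2). This formula forces the leaves to be rational (Section 3.1). When the sign is negative, one scalar elliptic equation gives a smooth transverse hyperbolic metric, with no auxiliary foliation (Section 3.2). A counting argument then shows that the leaves of $\mathcal F$ are compact (Section 4).

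Several ideas are borrowed, although the corresponding statements are proved here.

- The use of Bott's class in $H^1(M,N^*)$ and the proof of Proposition 3.3 come from [T]₁. The trace computation in Proposition 2.1 is close to one in [D,P,P,T]; what we add is formula (2.3).
- Proposition 3.1 contains a special case of Connes' theorem on spherical leaves [Co], proved by uniformization in the spirit of Candel [Can].
- Proposition 3.2 is a scalar form of Simpson's argument [S] for the Higgs bundle $\mathcal O\oplus N$. Its integration by parts is the one used in [B,P,T]. For pseudo-effective $N^*$, such a metric is constructed differently in [T]₂.
- The count in Section 4 is inspired by Carrière's work on Riemannian foliations of polynomial growth [Car].

## 2) The associated foliation by curves

### 2.1 PRELIMINARIES

The trace of a $(1,1)$-form $\xi$ is defined by $n\,\xi\wedge\omega^{n-1}=(\operatorname{tr}\xi)\,\omega^n$. We write $dd^c=i\partial\bar\partial$. We use two standard facts of Hodge theory.

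(H1) If $\xi$ is real and $\operatorname{tr}\xi=0$, then $\xi^2\wedge\omega^{n-2}\le0$, with equality only where $\xi=0$.

(H2) A line bundle $E$ with $c_1(E)=0$ has a flat Hermitian metric. Holomorphic $E$-valued forms are closed for the flat connection, and the Lefschetz map $\omega\wedge\cdot:H^0(M,\Omega^{n-1}\otimes E)\to H^1(M,K_M\otimes E)$ is bijective.

Let $f_j:U_j\to\mathbb C$ be local submersions defining $\mathcal F$, with $df_j=g_{jk}\,df_k$. We regard a smooth Hermitian metric on $N$ as a global form $\eta$, and write
$$\eta=e^{\varphi_j}\,i\,df_j\wedge d\bar f_j,\qquad \Theta=dd^c\varphi_j .$$
Since $\varphi_k-\varphi_j=\log|g_{jk}|^2$, the form $\Theta$ is global. By (1.1) it represents $-2\pi c_1(M)$. Replacing $\eta$ by $e^u\eta$ adds $dd^cu$ to $\Theta$. After solving a Poisson equation, we may therefore assume that
$$\operatorname{tr}\Theta=c$$
is constant. The sign of $c$ is opposite to that of $c_1(M)\cdot[\omega]^{n-1}$.

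Let $\theta_j$ be the orthogonal projection of $\partial\varphi_j$ to $N^*\subset\Omega^1_M$. As $g_{jk}$ is locally a function of $f_k$, the difference $\partial\varphi_k-\partial\varphi_j=dg_{jk}/g_{jk}$ is a holomorphic section of $N^*$. Hence $A=-i\bar\partial\theta_j$ and $\beta_0=-i(\partial\varphi_j-\theta_j)$ are global forms, and
$$\Theta=A+\bar\partial\beta_0.\tag{2.1}$$
The form $A$ is $\bar\partial$-closed and locally divisible by $df_j$. It thus defines a class in $H^1(M,N^*)$, and $A^2=0$. Stokes' formula gives Bott's relation
$$\int_M\Theta^2\wedge\omega^{n-2}=0,\tag{2.2}$$
which holds for every choice of $\eta$.

### 2.2 THE CASE $c=0$

By (H1) and (2.2), $\Theta=0$. Thus $c_1(M)=0$, and Remark 1.1 gives i).

### 2.3 THE CASE $c\ne0$

**Proposition 2.1** *If $c\neq0$, there is a regular holomorphic foliation by curves $\mathcal C$, everywhere transverse to $\mathcal F$, which has a smooth invariant transverse volume form $\mu$. Moreover, there is a smooth real $1$-form $\beta$ on $M$ such that*
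$$\Theta=c\,\omega+d\beta\quad\text{on every leaf of }\mathcal C.\tag{2.3}$$

**Proof.** Take $E=\det\mathcal F$ in (H2). By (1.1),
$$K_M\otimes E=N^*,\qquad \Omega^{n-1}\otimes E=TM\otimes N^*.$$
With these identifications, the Lefschetz map sends a section $X_j\otimes df_j$ to the class of $df_j\wedge\iota_{X_j}\omega$, up to a sign. To see this, contract with $X_j$ the identity $\omega\wedge\Omega=0$, where $\Omega$ is a local $(n,0)$-form.

The class of $A$ is in the image of this map. By (2.1), there are therefore a holomorphic section $\sigma=X_j\otimes df_j$ and a smooth $(1,0)$-form $\beta_1$ on $M$ such that
$$\Theta=df_j\wedge\iota_{X_j}\omega+\bar\partial\beta_1.\tag{2.4}$$
The functions $df_j(X_j)$ glue to a holomorphic function on $M$, which is a constant $\kappa$. Contracting $df_j\wedge\omega^n=0$ with $X_j$ shows that $df_j\wedge\iota_{X_j}\omega$ has trace $\kappa$. Integrating (2.4) against $\omega^{n-1}$, we get $\kappa=c\neq0$. So the $X_j$ span a foliation $\mathcal C$ transverse to $\mathcal F$.

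On a leaf of $\mathcal C$ we have $df_j\wedge\omega=0$, and hence $df_j\wedge\iota_{X_j}\omega=c\,\omega$. We also have $\bar\partial\beta_1=d\beta_1$ there. The real part of (2.4) is then (2.3), with $\beta=\operatorname{Re}\beta_1$.

Finally, choose *product coordinates* $(z,t)\in\mathbb C^{n-1}\times\mathbb C$, with $t=f_j$ and with $z$ constant along $\mathcal C$. In a flat unitary frame of $E$, the $E$-valued form $\sigma$ reads $s\,dz_1\wedge\dots\wedge dz_{n-1}$, where $s$ has no zeros. As $\sigma$ is closed, $s$ depends only on $z$. We take $\mu=i^{(n-1)^2}\sigma\wedge\bar\sigma$. ∎

## 3) Transverse metrics

### 3.1 THE CASE $c<0$

**Proposition 3.1** *If $c<0$, the leaves of $\mathcal C$ are the fibres of a $\mathbb P^1$-bundle, and $\mathcal F$ is of type ii).*

**Proof.** Rescale $\omega$ so that $c=-1$. Fix a finite cover of $M$ by polydiscs in product coordinates, each relatively compact in a larger such chart.

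We shall twice slide a curve along $\mathcal F$, as follows. Let $\Delta$ be $\mathbb P^1$ or a closed disc centred at $0$. Let $k:\Delta\to M$ be holomorphic (near $\Delta$) and tangent to $\mathcal C$, and put $x=k(0)$. The holonomy of $\mathcal C$ along $k$ sends the germ of the $\mathcal F$-leaf at $x$ to the germ of the $\mathcal F$-leaf at $k(\zeta)$. Since $\Delta$ is compact and simply connected, this defines a holomorphic map
$$\Phi:\Delta\times W\to M,$$
where $W$ is a neighbourhood of $x$ in its $\mathcal F$-leaf. Each $\Phi(\cdot,w)$ is tangent to $\mathcal C$, and $\Phi(\cdot,x)=k$. Moreover, $\Phi$ is a local biholomorphism at $(\zeta,x)$ whenever $k'(\zeta)\ne0$.

*Step 1: a non-rational leaf $\Sigma$ of $\mathcal C$ is covered by the disc $\mathbb D$.*

By uniformization, $\Sigma$ has a complete metric $e^u\eta$ of curvature $-\varepsilon$, with $\varepsilon\in\{0,1\}$. The curvature equation is $\Theta+dd^cu=\varepsilon e^u\eta$. By (2.3), the form $\tau=\beta+d^cu$ on $\Sigma$ satisfies
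$$d\tau=\omega+\varepsilon e^u\eta.\tag{3.1}$$

We claim that $|\tau|_\omega\le C$, with $C$ independent of $\Sigma$. For some fixed $\delta>0$, each $x\in\Sigma$ is the centre of a disc $|t-t(x)|<\delta$ in a plaque of one of the larger charts. Lift this disc to the universal cover, $\mathbb C$ or $\mathbb D$, sending $x$ to $0$. This gives an injective holomorphic function $h(t)$, and $e^{u+\varphi_j}$ is a constant multiple of $|h'|^2(1-\varepsilon|h|^2)^{-2}$. Bieberbach's inequality, $|a_2|\le2$ for a univalent function $\zeta+a_2\zeta^2+\cdots$ on $\mathbb D$, gives at $x$
$$|\partial_t(u+\varphi_j)|=|h''/h'|\le4/\delta .$$
This proves the claim.

Suppose that $\varepsilon=0$, and pull everything back to $\mathbb C$. Let $a(r)$ be the $\omega$-area of $\{|\zeta|<r\}$ and $l(r)$ the $\omega$-length of its boundary. Then $a\le Cl$ by (3.1) and Stokes' formula, while $l^2\le2\pi r\,a'$ by Cauchy–Schwarz. So $(-1/a)'\ge1/(2\pi C^2r)$. Integration over $[1,\infty)$ gives a contradiction.

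*Step 2: some leaf is rational.*

Suppose not. By Step 1, the Poincaré metrics of the leaves define a function $u$ on all of $M$, smooth along $\mathcal C$.

This function is upper semicontinuous. Indeed, by Schwarz's lemma, $e^{-u(x)/2}$ is a fixed multiple of $\sup|k'(0)|_\eta$, taken over holomorphic maps $k:\overline{\mathbb D}\to M$ tangent to $\mathcal C$ with $k(0)=x$. Slide such a map with $k'(0)\neq0$, on a slightly larger disc. Every $y$ near $x$ is $\Phi(\zeta,w)$ for some $(\zeta,w)$ near $(0,x)$. The map $\Phi(\zeta+\cdot,w)$ is then a competitor at $y$, with derivative at $0$ close to $k'(0)$.

Consequently $u$ is Borel and bounded above. Its derivatives along the leaves are Borel too, being limits of difference quotients. So the leafwise forms $\tau$ and $d\tau$ are Borel and bounded.

Let $(\chi_j)$ be a partition of unity subordinate to our charts. The form $d(\chi_j\tau)$ has integral zero on each plaque, and $\mu$ depends only on $z$. Fubini's theorem and (3.1) give the contradiction
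$$0=\sum_j\int_M d(\chi_j\tau)\wedge\mu=\int_Md\tau\wedge\mu\ge\int_M\omega\wedge\mu>0 .$$

*Step 3: all leaves are rational.*

Slide an isomorphism from $\mathbb P^1$ onto a rational leaf. For small $W$, the map $\Phi$ identifies a saturated neighbourhood of this leaf with $\mathbb P^1\times W$. So the union $U$ of the rational leaves is open.

By (2.3) and Gauss–Bonnet, a compact leaf $\Sigma$ has $\omega$-area $-\int_\Sigma\Theta=2\pi\chi(\Sigma)$. It is therefore rational, of area $4\pi$. The areas of plaques are bounded below, so a rational leaf has a uniformly bounded number of plaques in each chart. The same bound holds for a leaf in $\overline U$, since holonomy carries any finite set of its plaques in a chart to distinct plaques of one nearby rational leaf. A leaf in $\overline U$ is thus compact, hence rational. So $U=M$.

The neighbourhoods $\mathbb P^1\times W$ make the leaf space $B$ a compact complex manifold, and $p:M\to B$ a $\mathbb P^1$-bundle transverse to $\mathcal F$. The fibre integral $p_*(\omega^2)$ is a Kähler form on $B$. Finally $p^*K_B\simeq K_{\mathcal F}$, so that
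$$4\pi\,c_1(K_B)=p_*\big(c_1(K_{\mathcal F})\cdot[\omega]\big)=0.\qquad∎$$

### 3.2 THE CASE $c>0$

**Proposition 3.2** *If $c>0$, the metric $\eta$ can be changed so that $\Theta=\eta$.*

**Proof.** Consider the equation
$$\operatorname{tr}(dd^cu)=(\operatorname{tr}\eta)\,e^u-c .$$
As $\operatorname{tr}\eta>0$ and $c>0$, very negative constants are subsolutions and very positive constants are supersolutions. On a compact manifold, such an equation has a smooth solution between any ordered pair of sub- and supersolutions ([K,W], §9). Replacing $\eta$ by $e^u\eta$, we obtain $\operatorname{tr}(\Theta-\eta)=0$.

Now
$$dd^c\eta=\Theta\wedge\eta+i\,\partial\varphi_j\wedge\bar\partial\varphi_j\wedge\eta,$$
and the last term is a semipositive form. Stokes' formula gives $\int_M\Theta\wedge\eta\wedge\omega^{n-2}\le0$. Together with (2.2) and $\eta^2=0$, this yields
$$\int_M(\Theta-\eta)^2\wedge\omega^{n-2}=-2\int_M\Theta\wedge\eta\wedge\omega^{n-2}\ge0 .$$
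By (H1), $\Theta=\eta$. ∎

We keep this choice of $\eta$, and put $\Gamma=\pi_1(M)$.

**Proposition 3.3** *For a suitable Kähler metric on $M$, the universal cover is a Kähler product $L\times S$ on which $\Gamma$ acts diagonally. The factor $L$ is complete and Ricci-flat, and the $L\times\{t\}$ are the leaves of the lifted foliation. The form $\eta$ is pulled back from $S$, and $(S,\eta)$ is the Poincaré disc.*

**Proof.** The form $-\eta=-\Theta$ is closed and represents $2\pi c_1(M)$. By Yau's theorem [Y], it is the Ricci form of a Kähler metric.

Let $v$ be a local flat unitary frame of $\det\mathcal F$, viewed as a holomorphic section of $\bigwedge^{n-1}TM$. It is unique up to a constant of modulus one, so its norm for Yau's metric is a global function. With traces taken for that metric, Bochner's formula reads
$$\operatorname{tr}dd^c|v|^2=|\nabla v|^2-\langle\operatorname{Ric}\cdot v,v\rangle,$$
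where the Ricci endomorphism acts as a derivation. This endomorphism vanishes on $\mathcal F=\ker\eta$, so the last term is zero. Integration gives $\nabla v=0$, so $\mathcal F$ is parallel.

De Rham's decomposition theorem now gives a product $L\times S$ of complete Kähler manifolds, tangent to $\mathcal F$ and $\mathcal F^\perp$. The action of $\Gamma$ preserves both distributions, so it is diagonal. The Ricci form $-\eta$ is the sum of the Ricci forms of the factors. Hence $L$ is Ricci-flat and $\eta$ comes from $S$.

As a metric on $S$, $\eta$ has curvature $-1$ because $\Theta=\eta$. Its ratio to the complete metric of $S$ descends to a positive function on the compact manifold $M$, so $\eta$ is complete. ∎

## 4) Proof of Theorem 1.2

Section 2.2 and Proposition 3.1 settle the cases $c=0$ and $c<0$. Assume $c>0$. Identify $S$ with $\mathbb D$, and let $\rho:\Gamma\to\operatorname{Aut}(\mathbb D)$ be the action on this factor.

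**Lemma 4.1** *The group $\rho(\Gamma)$ is discrete.*

Granting this, the second projection induces a holomorphic map from $M$ onto the compact Riemann surface $\mathbb D/\rho(\Gamma)$. Its fibres are the images of the sets $L\times\{t\}$, that is, the leaves of $\mathcal F$. Their canonical bundles are restrictions of $K_{\mathcal F}$, so they have $c_1=0$. This is iii), and the theorem follows. The fibration is moreover isotrivial, with general fibre $L/\ker\rho$.

**Proof of Lemma 4.1.** The closure $H$ of $\rho(\Gamma)$ is a Lie subgroup of $\operatorname{Aut}(\mathbb D)\simeq PSL(2,\mathbb R)$. We must show that $\dim H=0$.

*Suppose that $\dim H$ is $1$ or $2$.* The identity component of $H$ is a one-parameter group or the stabilizer of a boundary point. It has one or two fixed points in $\overline{\mathbb D}$, and $\Gamma$ permutes them. So a subgroup of index at most $2$ in $\Gamma$ fixes a point of $\overline{\mathbb D}$.

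This subgroup preserves a primitive of the hyperbolic area form $\eta$. For an interior fixed point, take a rotation-invariant primitive. For the point $\infty$ of the upper half-plane, take $dx/y$. Thus $\eta$ is exact on a finite cover of $M$, which contradicts $\eta\wedge\omega^{n-1}>0$.

*Suppose that $\dim H=3$,* so that $\rho(\Gamma)$ is dense. Put $m=4^n$. Rotations through an angle in $(0,\pi/(20m))$, with arbitrary centre, form a non-empty open subset of $\operatorname{Aut}(\mathbb D)$. So some $a\in\Gamma$ acts as a rotation through such an angle $\theta$, about a point $o$.

Fix $x\in L$ and set
$$\ell(\gamma)=\operatorname{dist}_L(x,\gamma x),\qquad |\gamma|=\operatorname{dist}_{\mathbb D}(o,\gamma o).$$
Both functions are subadditive and invariant under inversion. The points $\gamma(x,o)$ are the centres of disjoint isometric balls of some fixed radius in $L\times S$. Since $L$ is Ricci-flat, Bishop's inequality bounds the volume of its balls by that of Euclidean balls of the same radius. Comparing volumes, we get
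$$\#\{\gamma\in\Gamma:\ |\gamma|\le2,\ \ell(\gamma)\le R\}\le C R^{2n-2}\qquad(R\ge1).\tag{4.1}$$
We shall construct too many such elements.

A hyperbolic rotation through $\alpha\in[0,\pi]$ moves a point at distance $r$ from its centre by at least $2r\sin(\alpha/2)$ and at most $\alpha\sinh r$. For $r\le1$, the displacement therefore lies in
$$[\alpha r/2,\ 2\alpha r].\tag{4.2}$$
By density, choose $g_1\in\Gamma$ with $0<|g_1|<1$, and define $g_{i+1}=g_iag_i^{-1}$. This element acts as the rotation through $\theta$ about $g_io$. By (4.2), and since $\theta\le1/4$,
$$0<|g_{i+1}|\le2\theta|g_i|,\qquad \sum_{s>i}|g_s|\le4\theta|g_i| .$$
Also $\ell(g_{i+1})\le2\ell(g_i)+\ell(a)$, so $\ell(g_i)=O(2^i)$.

Put $b=a^{20}$, and consider the $m^k$ words
$$w=b^{j_1}g_1\,b^{j_2}g_2\cdots b^{j_k}g_k,\qquad 0\le j_i<m .$$
Since $|b|=0$, they satisfy $|w|\le2$. They also satisfy $\ell(w)\le C'2^k$, with $C'$ independent of $k$.

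These words are distinct elements of $\Gamma$. Otherwise, cancelling the common beginning of two of them gives
$$b^jg_iv=b^{j'}g_iv',\qquad j\ne j',\qquad |v|,|v'|\le4\theta|g_i| .$$
The points $b^jg_io$ and $b^{j'}g_io$ are then at distance at most $8\theta|g_i|$. But they differ by a rotation about $o$ through the angle $20|j-j'|\theta\in[20\theta,\pi]$. By (4.2), their distance is at least $10\theta|g_i|$, a contradiction.

Now (4.1) gives $4^{nk}=m^k\le C''\,4^{(n-1)k}$ for all large $k$, which is absurd. ∎
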